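# Large Sample Theory for Merged Data from Sources with Unknown Coverage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study samples from overlapping data sources when (1) duplicated units are not identified, and (2) nothing is known about which other sources cover a sampled unit. Let $p_1\le p_2$ be the two smallest sampling fractions. We prove that $\sqrt N$-consistent estimation, for all population distributions and all coverage sets, is possible if and only if $(1-p_1)(1-p_2)\le p_2$. Under strict inequality, an explicit weighted empirical process satisfies the uniform central limit theorem over every Donsker class with bounded means. For discrete distributions its limit is the same as when source membership is known. When the inequality fails, the minimax mean squared error is $N^{-\omega}$ up to logarithmic factors, where $\omega\in(0,1)$ is the harmonic measure of an explicit planar set. The results hold for any fixed number of sources, under Bernoulli sampling and under sampling without replacement.

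## 1. Introduction

Samples from overlapping sources cannot simply be pooled, because units covered by several sources would be overrepresented. Since Hartley [7], the remedy has been to weight each sampled unit according to the set of sources that cover it. Saegusa [17] built an empirical process theory on this idea. He showed that duplicates need not be identified, provided that this set is known for every sampled unit.

Known membership is a standing assumption of multiple-frame theory [11, 12], and it is a fragile one. Membership questions are answered with error [10], and files collected for unrelated purposes may not ask them at all. This paper determines what can be estimated without the assumption.

We keep the two-stage model of [17] and withhold the membership information.

- Units carry values $X_1,\dots,X_N$, i.i.d. from an unknown law $P$ on a standard Borel space $\mathcal X$. A value includes any auxiliary variables.
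- There are $J\ge2$ sources. Source $j$ consists of the $N_j$ units with $X_i\in V_j$. The *coverage sets* $V_1,\dots,V_J$ are measurable and cover $\mathcal X$. They are otherwise arbitrary and unknown.
- The sources are sampled independently with known, fixed fractions $0<p_1\le\dots\le p_J\le1$, where $p_1<1$. Either $\lceil p_jN_j\rceil$ units are drawn without replacement, or each unit is selected independently with probability $p_j$ (Bernoulli sampling).
- We observe $N,N_1,\dots,N_J$ and $J$ files. File $j$ lists the values of the units selected from source $j$, without labels.

The answer depends on the single number
$$\kappa=\frac{(1-p_1)(1-p_2)}{p_2}.$$
With equal fractions $p$, the condition $\kappa\le1$ reads $p\ge(3-\sqrt5)/2\approx0.382$.

Our first contribution is an explicit signed empirical measure that uses neither membership nor linkage. If $\kappa\le1$, its mean squared error is $O(1/N)$ in every finite population. If $\kappa<1$, it satisfies the uniform central limit theorem (U-CLT) over all Donsker classes with bounded means.

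Our second contribution is the solution of the problem for $\kappa>1$. Every estimator then fails to be $\sqrt N$-consistent at some fixed discrete $P$. Polynomial rates remain possible at all sampling fractions, and we find the exact exponent. Thus, for discrete populations, unknown coverage costs nothing to first order relative to Hartley's estimator when $\kappa<1$, and it costs a power of $N$ when $\kappa>1$.

The limit theorems of [6, 17] require weights that are unavailable here. Other approaches to uncertain overlap use misclassification probabilities [10] or a model for inclusion [18], and the efficiency theory of [13] requires both inclusion indicators of each unit. The closest classical result is that of Goodman [4], who estimated the overlap of lists from samples when no name occurs twice in a list; see also [1]. In that setting equal values identify a unit. In ours, any number of units may share a value.

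Our minimax analysis follows a strategy of Polyanskiy, Suresh and Wu [15, 16], which has roots in [3]: dualize the bias–variance tradeoff and study generating functions by complex analysis. In [16] this gave a threshold of $1/2$ for counting distinct elements from one sample. Here the information lies in the dependence between files, and the obstruction is the approximation of $1/z$ on a set built from two samples at once.

Section 2 introduces the estimator, and Section 3 gives its limit theorems. Section 4 treats minimax rates. Applications appear in Section 5 and limitations in Section 6. Proofs are in the Appendix.

## 2. Sampling and Empirical Process

### 2.1. Sampling

Put
$$q_j=1-p_j,\qquad r_j=q_j/p_j,\qquad Q_S=\prod_{j\in S}q_j,\qquad Q=q_1q_2 .$$
Then $\kappa=q_1r_2\ge q_jr_l$ whenever $j<l$.

Let $S(x)=\{j:x\in V_j\}$ and $\nu_j=P(V_j)$, and let $R_{ij}$ indicate that unit $i$ is selected from source $j$. For a value $x$, let $K_x$ be the number of units with that value. Let $A_x=(A_{x1},\dots,A_{xJ})$ count its appearances in the files. We observe $A_x$, but neither $K_x$ nor $S(x)$.

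Results hold under both designs unless one is specified. The constants $c,C>0$ depend only on $p_1,\dots,p_J$ and may change from line to line. Outer probability is used as in [19].

### 2.2. The Problem of Unknown Coverage

For each nonempty $T\subset\{1,\dots,J\}$, fix nonnegative weights $(\rho_j^T)_{j\in T}$ that sum to one. If membership were known, one could estimate $\mathbb P_N=N^{-1}\sum_i\delta_{X_i}$ by the Hartley measure
$$\mathbb P_N^{\rm H}=\frac1N\sum_x\sum_{j\in S(x)}\rho_j^{S(x)}\frac{A_{xj}}{p_j}\,\delta_x .$$

Two cases are easy without membership information. If $K_x$ is large, the files containing $x$ reveal $S(x)$. If $K_x=1$ is known, Goodman's weight $1-\prod_j(1-A_{xj}/p_j)$ is unbiased under Bernoulli sampling. The difficulty comes from values shared by a few units, as happens when records consist of many categorical variables.

### 2.3. The Coverage-Free Empirical Measure

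Define iterated harmonic sums for integers $b\ge1$ by
$$H_b^{[-1]}=1\{b=1\},\qquad H_b^{[k]}=\sum_{i=1}^bH_i^{[k-1]}/i\quad(k\ge0).$$
For a count vector $a$ with support $T\neq\emptyset$ and $l=\max T$, let
$$g_0(a)=\sum_{j\in T}\rho_j^T\Big(\frac{a_j}{p_j}-r_j1\{a_j=1\}\Big),$$
$$h_T(a)=(-1)^{a_l-1}H_{a_l}^{[|T|-2]}\,\prod_{j\in T}r_j^{a_j}\prod_{j\in T\setminus\{l\}}1\{a_j=1\}.$$
Set $g_0(0)=0$, and set $h_T(a)=0$ if the support of $a$ is not $T$. The *coverage-free empirical measure* is
$$\hat{\mathbb P}_N=\frac1N\sum_xg(A_x)\delta_x,\qquad g=g_0+\sum_{T\ne\emptyset}(-1)^{|T|+1}h_T. \tag{2.1}$$

On vectors of zeros and ones, $g$ is Goodman's weight. On vectors with no entry equal to one, it is Hartley's weight with $S(x)$ replaced by the support of $A_x$.

**Proposition 2.1.** *Under Bernoulli sampling, $E[g(A_x)\mid X_1,\dots,X_N]=K_x$ for all $x$ and all coverage sets.*

When $J=2$ and $a_1,a_2\ge1$, the correction to $g_0$ is $r_1(-r_2)^{a_2}1\{a_1=1\}$. Its second moment is at most $r_1K_x\kappa^{K_x}$, which shows where $\kappa$ comes from.

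## 3. Limit Theorems

The first result makes no assumption on the population.

**Theorem 3.1.** *If $\kappa\le1$, then for every real function $f$ and all coverage sets,*
$$E\big[(\hat{\mathbb P}_Nf-\mathbb P_Nf)^2\mid X_1,\dots,X_N\big]\le C\,\mathbb P_Nf^2/N .$$

Let $\mathcal A$ be the set of atoms of $P$, and let $P_j=P(\cdot\mid V_j)$. For $x\in V_j$, put $\rho_j(x)=\rho_j^{S(x)}$ if $x\in\mathcal A$, and $\rho_j(x)=1\{S(x)=\{j\}\}$ otherwise. Let $\mathcal O=\{x\notin\mathcal A:|S(x)|\ge2\}$. Sources with $\nu_j=0$ are omitted from sums.

**Theorem 3.2.** *Suppose that $\kappa<1$ and that $\mathcal F$ is $P$-Donsker with $\sup_{f\in\mathcal F}|Pf|<\infty$. Then*
$$\sqrt N(\hat{\mathbb P}_N-P)\rightsquigarrow\hat{\mathbb G}\quad\text{in }\ell^\infty(\mathcal F),$$
*where $\hat{\mathbb G}$ is a tight, centered Gaussian process, linear in $f$. Under sampling without replacement,*
$$\operatorname{Var}(\hat{\mathbb G}f)=\operatorname{Var}_P(f)+\sum_j\nu_jr_j\operatorname{Var}_{P_j}(\rho_jf)+\int_{\mathcal O}f^2(x)\prod_{j\in S(x)}r_j\,dP(x). \tag{3.1}$$
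*Under Bernoulli sampling, $\operatorname{Var}_{P_j}(\rho_jf)$ is replaced by $P_j(\rho_jf)^2$. If $\kappa=1$, the conclusion holds for finite $\mathcal F\subset L_2(P)$.*

For discrete $P$ the last term vanishes. Formula (3.1) is then the variance obtained in [17, Theorem 3.2] with known membership. No condition on the tail of $P$ is needed.

## 4. Minimax Rates

### 4.1. The Exponent

For $s\in\mathbb C^2$, put
$$z(s)=(q_1+p_1s_1)(q_2+p_2s_2),\qquad \varphi(s)=(q_1+p_1|s_1|^2)(q_2+p_2|s_2|^2),$$
$$\mathcal D=\{s:\varphi(s)\le1\},\qquad \Omega=z(\mathcal D).$$
For a value shared by $K$ units of sources 1 and 2, the statistic $s_1^{A_1}s_2^{A_2}$ has mean $z(s)^K$ and second absolute moment $\varphi(s)^K$ under Bernoulli sampling. So $\Omega$ describes the exponentials in $K$ that these statistics estimate with bounded second moment.

Let $\omega$ be the probability that planar Brownian motion started at $0$ hits $\Omega$ before the line $\operatorname{Re}z=1$. If $\kappa\le1$, then $0=z(0,-r_2)\in\Omega$ and $\omega=1$. If $\kappa>1$, we show in Appendix C that
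$$2p_2\le\omega\le2(1-q_1q_2),\qquad\omega<1. \tag{4.1}$$

For lower bounds we take $\mathcal X=[0,1]$ and $B=[0,1/2)$. Define
$$\mathcal R_N=\inf_{\hat\theta_N}\ \sup_{P,V_1,\dots,V_J}E\big(\hat\theta_N-P(B)\big)^2,$$
where the infimum is over all estimators.

**Theorem 4.1.** *If $\kappa\le1$, then $c/N\le\mathcal R_N\le C/N$. If $\kappa>1$, then for large $N$,*
$$N^{-\omega}(\log N)^{-C}\le\mathcal R_N\le N^{-\omega}(\log N)^{C}.$$
*On any $\mathcal X$, a single measure of the form $N^{-1}\sum_xg_N(A_x)\delta_x$ attains the upper bound for each $Pf$ with $|f|\le1$.*

The lower bound also holds at a distribution that does not change with $N$. Hence no estimator satisfies an analogue of Theorem 3.2 when $\kappa>1$.

**Theorem 4.2.** *Let $\kappa>1$. For every sequence of estimators $\hat\theta_N$, there are a fixed discrete $P$ and fixed coverage sets, with all $\nu_j\ge1/2$, such that*
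$$\limsup_{N\to\infty}\ \Pr\big\{|\hat\theta_N-P(B)|\ge N^{-\omega/2}(\log N)^{-C}\big\}\ge1/5 .$$

For illustration, the Wilms tumor design in [17] has fractions $0.1$, $0.5$ and $1$, so $\kappa=0.9$. The simulation design there with fractions $0.2$ and $0.3$ has $\kappa>1$ and $0.6\le\omega\le0.88$.

### 4.2. Finite-Population Sampling

Let $\mathcal R_N^{\rm fin}$ be the minimax mean squared error for $\mathbb P_N(B)$ over all fixed populations of size $N$ and all coverage sets. Theorem 3.1 gives $\mathcal R_N^{\rm fin}\le C/N$ for $\kappa\le1$. Let $\omega^{\rm fin}$ be the probability that Brownian motion from $0$ hits $\Omega$ before the unit circle.

**Theorem 4.3.** *If $\kappa>1$, then $0<\omega^{\rm fin}\le\omega<1$, and for large $N$,*
$$N^{-\omega^{\rm fin}}(\log N)^{-C}\le\mathcal R_N^{\rm fin}\le N^{-\omega^{\rm fin}}(\log N)^{C}.$$

## 5. Applications

### 5.1. Infinite-Dimensional $Z$-Estimation

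Let $\theta$ range over a subset of a Banach space, and let $\Psi(\theta)=(P\psi_{\theta,h})_{h\in\mathcal H}\in\ell^\infty(\mathcal H)$ with $\Psi(\theta_0)=0$.

**Corollary 5.1.** *Let $\kappa<1$. Assume that:*

*(a) for some $\delta>0$, the class $\{\psi_{\theta,h}:\|\theta-\theta_0\|<\delta,\ h\in\mathcal H\}$ is $P$-Donsker with bounded means;*

*(b) $\sup_hP(\psi_{\theta,h}-\psi_{\theta_0,h})^2\to0$ as $\theta\to\theta_0$;*

*(c) $\Psi$ has a continuously invertible Fréchet derivative $\dot\Psi$ at $\theta_0$.*

*If $\hat\theta_N$ is consistent and $\sup_h|\hat{\mathbb P}_N\psi_{\hat\theta_N,h}|=o_P(N^{-1/2})$, then $\sqrt N(\hat\theta_N-\theta_0)\rightsquigarrow-\dot\Psi^{-1}\hat{\mathbb G}\psi_{\theta_0,\cdot}$.*

### 5.2. Partial Knowledge of Coverage

When $\kappa>1$, some outside information is needed for the rate $\sqrt N$. A qualitative restriction on the coverage sets is enough.

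Suppose that all $V_j$ lie in a known class $\mathcal C$. Among the sets in $\mathcal C$ that contain file $j$, let $\hat V_j$ be one containing the fewest records from all files. Let $\tilde{\mathbb P}_N$ be the Hartley measure computed from $\hat V_1,\dots,\hat V_J$.

**Proposition 5.2.** *If $\mathcal C$ is $P$-Donsker, then for any sampling fractions, $\tilde{\mathbb P}_N-\mathbb P_N^{\rm H}$ has total variation $o_P(N^{-1/2})$.*

## 6. Discussion

In [17], dependence between files is a complication in the proof of the U-CLT. Here it makes estimation possible: the counts $A_{xj}$ are thinnings of the same number $K_x$, and (2.1) relies on this.

Our results assume that a unit has the same recorded value in every file, and that this value determines membership. Both assumptions are inherited from [17]. We keep $J$ and the fractions fixed. We have not determined the logarithmic factors for $\kappa>1$, the best constant for $\kappa\le1$, or whether the U-CLT holds over all Donsker classes at $\kappa=1$. For $\kappa>1$, our weights come from a duality argument and are not in closed form.

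## Appendix A. Moments

Fix $K\ge1$ and $S\ne\emptyset$. Under Bernoulli sampling, the $A_j$ with $j\in S$ are independent $\mathrm{Bin}(K,p_j)$, and the other counts are zero. For $a$ with support $T\subset S$,
$$\Pr(A=a)\prod_{j\in T}r_j^{a_j}=Q_S^K\prod_{j\in T}\binom K{a_j}. \tag{A.1}$$

**Proof of Proposition 2.1.** We have $E[A_j/p_j-r_j1\{A_j=1\}]=K\Pr(A_j>0)$. So $g_0(A)$ has conditional mean $K$ given any nonempty support, and $Eg_0(A)=K(1-Q_S^K)$.

Next we use the classical identity (see [2])
$$\sum_{b=1}^K(-1)^{b-1}\binom KbH_b^{[k]}=K^{-k}.$$
It is clear for $k=-1$, and it follows by induction from $\sum_{b\ge i}(-1)^{b-1}\binom Kb=(-1)^{i-1}\frac iK\binom Ki$. Together with (A.1), it gives
$$Eh_T(A)=Q_S^K\,K^{|T|-1}K^{2-|T|}=KQ_S^K\qquad(\emptyset\ne T\subset S). \tag{A.2}$$
Since $\sum_{\emptyset\neq T\subset S}(-1)^{|T|+1}=1$, we get $Eg(A)=K$. ∎

Write $N(\hat{\mathbb P}_N-\mathbb P_N^{\rm H})=\sum_xd_x\delta_x$. Suppressing $x$,
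$$d=\Big(g_0(A)-\sum_{j\in S}\rho_j^SA_j/p_j\Big)+\sum_{\emptyset\ne T\subset S}(-1)^{|T|+1}h_T(A). \tag{A.3}$$
Under Bernoulli sampling, $Ed=0$. We call the terms with $|T|=2$ *pair terms*.

**Lemma A.1.** *Let $\kappa\le1$. Under Bernoulli sampling, there is $\epsilon>0$ such that every term of (A.3) other than a pair term has absolute moment of order $2+\epsilon$ at most $Ce^{-cK}$. If $\kappa<1$, so do the pair terms. Under either design, pair terms have second moment at most $CK$.*

*Proof.* The first term and the terms with $|T|=1$ are bounded by $CK$. They vanish unless $A_j\le1$ for some $j\in S$, which has probability at most $CKq_1^K$. This part holds for all $\kappa$.

For $|T|\ge2$ and $l=\max T$, the bound $0\le H_b^{[k]}\le b$ gives
$$E|h_T|^{2+\epsilon}\le CK^C\big\{q_1^{|T|-1}(q_l+p_lr_l^{2+\epsilon})\big\}^K .$$
At $\epsilon=0$ the quantity in braces equals $q_1^{|T|-1}r_l\le q_1^{|T|-2}\kappa$. The first two claims follow by continuity in $\epsilon$.

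For $T=\{j,l\}$ we have $h_T^2\le r_j^21\{A_j=1\}r_l^{2A_l}$, and we may assume $r_l>0$. The Bernoulli case is immediate. For sampling without replacement, let $n_j=\lceil p_jN_j\rceil$. If $K\ge2$, then
$$\Pr(A_j=1)\le K\Big(\frac{N_j-n_j}{N_j-1}\Big)^{K-1}\le eKq_j^{K-1}.$$
A hypergeometric variable is dominated in convex order by the corresponding binomial [8, Theorem 4]. Therefore
$$Er_l^{2A_l}\le\{1+(n_l/N_l)(r_l^2-1)\}^K\le(r_l+r_l^2/N_l)^K\le Cr_l^K .$$
Independence between sources gives $Eh_T^2\le CK\kappa^K$. ∎

**Lemma A.2.** *Draw $\lceil pM\rceil$ of $M$ units without replacement. The law of the indicators of $k\ge1$ given units is at most $C\{M/(M-k+1)\}^{1/2}$ times their Bernoulli law. This factor is at most $C\sqrt k$, and it is bounded if $k\le M/2$.*

*Proof.* We may assume $p<1$. For a pattern with $i$ ones, the ratio of the two probabilities is
$$\frac{\Pr\{\mathrm{Bin}(M-k,p)=\lceil pM\rceil-i\}}{\Pr\{\mathrm{Bin}(M,p)=\lceil pM\rceil\}}.$$
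By Stirling's formula, the numerator is at most $C(M-k+1)^{-1/2}$ and the denominator is at least $cM^{-1/2}$. ∎

**Lemma A.3.** *Fix the population. Let $y_x$ be a function of $A_x$ with mean zero under Bernoulli sampling, and suppose that $Ey_x^2\le v_x$ under both designs. Then $E(\sum_xy_x)^2\le C\sum_xv_x$ under both designs.*

*Proof.* Under Bernoulli sampling the $y_x$ are independent. For the other design, call $x$ heavy if $K_x>N_j/4$ for some $j\in S(x)$. There are at most $4J$ heavy values.

For each $S$, the remaining values with $S(x)=S$ can be split greedily into at most four groups, each holding at most $\min_{j\in S}N_j/2$ units. Lemma A.2 bounds the second moment of each group sum by $C$ times its Bernoulli value. Apply the Cauchy–Schwarz inequality to the boundedly many groups and heavy values. ∎

**Proof of Theorem 3.1.** Lemmas A.1 and A.2 give $Ed_x^2\le CK_x$ under both designs. Lemma A.3 with $y_x=f(x)d_x$ then bounds the second moment of $(\hat{\mathbb P}_N-\mathbb P_N^{\rm H})f$ by $C\mathbb P_Nf^2/N$. The same bound holds for $(\mathbb P_N^{\rm H}-\mathbb P_N)f$, by the usual variance formula in each source and $|\lceil p_jN_j\rceil/N_j-p_j|\le1/N_j$. ∎

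## Appendix B. U-CLT

We couple the two designs in the manner of Hájek [5]. Let $U_{ij}$ be independent uniform variables, and put
$$R^\circ_{ij}=1\{X_i\in V_j,\ U_{ij}\le p_j\},\qquad R_{ij}=1\{X_i\in V_j,\ U_{ij}\le\tau_j\},$$
where $\tau_j$ is the $\lceil p_jN_j\rceil$-th smallest $U_{ij}$ in source $j$. Let $\xi_{ij}=(R^\circ_{ij}/p_j-1)1_{V_j}(X_i)$.

For a bounded measurable $w$ on $\mathcal X\times\{0,1\}^J$, let $\partial_jw$ be its increment when the $j$-th indicator changes from 0 to 1. Set $\partial_jw=0$ off $V_j$.

**Lemma B.1.** *Let $\mathcal F$ be $P$-Donsker with bounded means. Uniformly in $f\in\mathcal F$,*
$$\sum_iw(X_i,R_i)f(X_i)=\sum_i\Big\{w(X_i,R_i^\circ)f(X_i)-\sum_j\frac{p_j}{\nu_j}\xi_{ij}\,E[\partial_jw(X_1,R_1^\circ)f(X_1)]\Big\}+o_P(\sqrt N).$$
*The functions in braces form a Donsker class, and their variances are bounded by a multiple of $Pf^2$.*

*Proof.* Multiplication by a bounded function preserves Donsker classes with bounded means [19, Example 2.10.10]. This gives the last claim.

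Sources with $p_j=1$ have $R_{ij}=R^\circ_{ij}$ and can be ignored. For the others, the Bahadur representation of a uniform order statistic gives
$$N(\tau_j-p_j)=-\frac{p_j}{\nu_j}\sum_i\xi_{ij}+o_P(\sqrt N). \tag{B.1}$$
We may therefore work on the event $\max_j|\tau_j-p_j|\le M/\sqrt N$, for a large fixed $M$.

The class $\mathcal F$ has an integrable envelope. So the units with $|U_{ij}-p_j|\le M/\sqrt N$ for two or more $j$ contribute $O_P(1)$. For every other unit,
$$w(X_i,R_i)-w(X_i,R_i^\circ)=\sum_j\big(1\{U_{ij}\le\tau_j\}-1\{U_{ij}\le p_j\}\big)\partial_jw(X_i,R_i^\circ).$$

Fix $j$. The processes $Y_i(f)=\partial_jw(X_i,R_i^\circ)f(X_i)$ are i.i.d. and independent of $(U_{ij})_{i\le N}$. On each side of $p_j$, order the units by the distance of $U_{ij}$ from $p_j$. The total contribution of index $j$ is then a signed partial sum of the $Y_i$. Its signed length is $N(\tau_j-p_j)+o_P(\sqrt N)$, which is $O_P(\sqrt N)$.

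The Glivenko–Cantelli theorem gives $\max_{k\le n}\|\sum_{i\le k}(Y_i-EY_i)\|_{\mathcal F}=o_P(n)$. So this contribution equals $N(\tau_j-p_j)EY_1+o_P(\sqrt N)$. Now use (B.1). ∎

**Proof of Theorem 3.2.** Let $w(x,R)$ be Hartley's weight $\sum_{j\in S(x)}\rho_j^{S(x)}R_j/p_j$ for $x\in\mathcal A$, and Goodman's weight otherwise. Almost surely no value outside $\mathcal A$ is shared by two units. Hence
$$N\hat{\mathbb P}_Nf=\sum_iw(X_i,R_i)f(X_i)+\sum_{x\in\mathcal A}d_xf(x). \tag{B.2}$$

We have $E[\partial_jw\mid X_1]=\rho_j(X_1)/p_j$ on $V_j$. By Lemma B.1, the first sum is, up to $o_P(\sqrt N)$, a sum of i.i.d. copies of
$$f(X)+\sum_j\xi_j\{\rho_j(X)f(X)-P_j(\rho_jf)\}-1_{\mathcal O}(X)f(X)\prod_{j\in S(X)}(-\xi_j).$$
These terms are uncorrelated, which yields (3.1). Under Bernoulli sampling the centering $P_j(\rho_jf)$ is absent.

It remains to show that the last sum in (B.2) is $o_P(\sqrt N)$, uniformly in $f$. For each fixed atom, $\Pr(d_x\ne0)\to0$. So it suffices to treat the sum over a cofinite set $G\subset\mathcal A$ with $P(G)$ small. If $P(G)<\nu_j/3$ for all $\nu_j>0$, Lemma A.2 reduces the question to Bernoulli sampling, on an event of probability tending to one.

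If $\kappa\le1$, the sum over $G$ has second moment at most $CN\,P(f^21_G)$. This settles finite classes.

Now let $\kappa<1$. Given the population, the $d_x$ are independent and centered. By Lemma A.1, each $|d_x|$ is stochastically dominated by a variable $Z$ with $\Pr(Z>y)=\min(1,Cy^{-2-\epsilon})$. Let $Z_i$ be i.i.d. copies of $Z$, and let $\varepsilon_i$ be independent signs. Attach $d_x$ to the first unit with value $x$. Symmetrization and the contraction principle give
$$E\Big\|\sum_{x\in G}d_xf(x)\Big\|_{\mathcal F}\le2E\Big\|\sum_{i\le N}\varepsilon_iZ_i(f1_G)(X_i)\Big\|_{\mathcal F}.$$

Since $\int_0^\infty\Pr(Z>y)^{1/2}dy<\infty$, the multiplier central limit theorem applies, and the expected norms converge [19, Theorem 2.9.2 and Lemma 2.3.11]. After division by $\sqrt N$, the right side tends to $2\|Z\|_2\,E\|W(f1_G)\|_{\mathcal F}$, where $W$ is the isonormal process on $L_2(P)$.

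The process $W(f1_G)$ is a conditional expectation of $W(f)$. So for a finite $\delta$-net $\mathcal F'\subset\mathcal F$ in $L_2(P)$,
$$E\|W(f1_G)\|_{\mathcal F}\le E\|W(f1_G)\|_{\mathcal F'}+E\sup_{\|f-f'\|_2\le\delta}|W(f-f')| .$$
Let $G\downarrow\emptyset$ and then $\delta\downarrow0$. ∎

**Proof of Corollary 5.1.** By (3.1), $\operatorname{Var}(\hat{\mathbb G}f)\le CPf^2$. Theorem 3.2 and (b) therefore give
$$\sup_h\big|\sqrt N(\hat{\mathbb P}_N-P)(\psi_{\hat\theta_N,h}-\psi_{\theta_0,h})\big|=o_P(1).$$
Together with weak convergence at $\theta_0$ and (c), these are the hypotheses of the $Z$-theorem [19, Theorem 3.3.1]. ∎

**Proof of Proposition 5.2.** Let $\mathbb M_k=N^{-1}\sum_iR_{ik}\delta_{X_i}$ and $M_k=p_kP(\cdot\cap V_k)$. Put $\hat f=1_{\hat V_j}-1_{V_j}$ and $\epsilon_N=\sum_k|(\mathbb M_k-M_k)\hat f|$. By construction, $\mathbb M_j\hat f=0$ and $\sum_k\mathbb M_k\hat f\le0$. Hence
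$$p_jP(V_j\setminus\hat V_j)\le\epsilon_N,\qquad p_1P(\hat V_j\setminus V_j)\le JP(V_j\setminus\hat V_j)+\epsilon_N .$$

Lemma B.1 gives $\epsilon_N=O_P(N^{-1/2})$, so $P|\hat f|\to0$ in probability. Asymptotic equicontinuity improves this to $\epsilon_N=o_P(N^{-1/2})$. The class of symmetric differences with $V_j$ is Donsker, so also $\mathbb P_N|\hat f|=o_P(N^{-1/2})$. The two Hartley measures give bounded weights to records and agree outside these symmetric differences. ∎

## Appendix C. Upper Bound for $\kappa>1$

From now on $\kappa>1$, $N$ is large, and
$$t=\tfrac12\log N,\qquad\eta=t^{-4},\qquad\mathbb H=\{\operatorname{Re}z<1\}.$$
Write $\omega(z)$ for the hitting probability from $z$, so that $\omega=\omega(0)$.

### C.1. Geometry of $\Omega$

The set $\Omega$ is compact, connected and symmetric about the real axis. It contains $1,q_1,q_2$ and $Q$. Taking $s_1=1$ shows that it contains the disc $|z-q_2|\le p_2$. By the Cauchy–Schwarz inequality,
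$$|z(s)|^2\le\varphi(s),\qquad|z(s)-Q|^2\le(1-Q)(\varphi(s)-Q).$$
So $\Omega$ lies in the disc $|z-Q|\le1-Q$.

The probability of hitting the disc $|z-1+p|\le p$ before leaving $\mathbb H$ is $\min\{1,2p\operatorname{Re}(1-z)^{-1}\}$. This gives the first part of (4.1). It also shows that $\omega(z)\to0$ at infinity and at every point of $\partial\mathbb H\setminus\{1\}$.

If $|s_j|\ge r_j$ for some $j$, then $\varphi(s)\ge Q/p_j\ge\kappa>1$. Hence both factors of $z(s)$ have positive real part on $\mathcal D$, and $\Omega$ misses $(-\infty,0]$. Brownian motion can follow the negative axis and then pass around $\Omega$, so $\omega<1$.

We use Beurling's estimate [9, Section 3.8]. It says that Brownian motion started within distance $\epsilon$ of a continuum of diameter at least $2R$ moves distance $R$ without hitting it with probability at most $C(\epsilon/R)^{1/2}$. In particular, $\omega(\cdot)$ is continuous on $\mathbb H$.

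**Lemma C.1.** *Let $\Omega'$ be a continuum within Hausdorff distance $\epsilon$ of $\Omega$, and let $|y-1|\le\epsilon$. Let $v(z)$ be the probability of hitting $\Omega'$ before the line $\operatorname{Re}z=y$. Then $v(z)-\omega(z)=O(\epsilon^{1/4})$, uniformly on compact subsets of $\mathbb H$.*

*Proof.* Put $\delta=\epsilon^{1/4}$. Stop the motion when it first comes within $\epsilon$ of $\Omega\cup\partial\mathbb H$. The positive harmonic function $\operatorname{Re}(1+\delta-z)^{-1}$ is at least $1/(4\delta)$ on $\{z\in\mathbb H:|z-1|\le\delta\}$. So the motion stops in this set with probability $O(\delta)$.

Otherwise it stops within $2\epsilon$ of both continua and at distance at least $c\delta^2$ from both lines, or the reverse. By Beurling's estimate, it then hits both nearby sets before either distant one, except with probability $C(\epsilon/\delta^2)^{1/2}=C\delta$. ∎

We also need a path on which $\omega(z)\ge\omega$. By the maximum principle, each component of $\mathcal U=\{z\in\mathbb H:\omega(z)>\omega\}$ meets $\Omega$. The set $\Omega\setminus\{1\}$ is connected, because it has the dense connected subset $z(\{\varphi<1\})$. So $\mathcal U$ is connected and contains $Q$.

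Near $0$ the function $\omega(\cdot)$ is harmonic and nonconstant, so $\mathcal U$ contains a segment $(0,z_0]$. Fix a path $\Gamma$ consisting of $[0,z_0]$ followed by a polygonal path in $\mathcal U$ to $Q$. Since $0\notin\mathcal U$, the length of $\Gamma$ from $0$ to any of its points $z$ is at most $C|z|$.

### C.2. Construction of the Estimator

Let $\mathsf DF=(zF)'$ and $\mathcal D_\eta=(1-\eta)\mathcal D$. The map $\theta\mapsto\varphi(\sqrt\theta s)$ is convex and equals $Q$ at $0$. Hence $\varphi\le1-c\eta$ on $\mathcal D_\eta$.

**Lemma C.2.** *For $2\le m\le J$, there is a complex measure $\Lambda_m$ on $\mathcal D_\eta$ with total variation at most $CN^{(1-\omega)/2}$ such that every bounded holomorphic $F$ on $\mathbb H$ satisfies*
$$\Big|F(Q)-\int(\mathsf D^{m-1}F)(z(s))\,\Lambda_m(ds)\Big|\le b_N\|F\|_\infty,\qquad b_N=C\eta^{-J}N^{-\omega/2}.$$

*Proof.* Choose $y=1-c\eta$ so that $\Omega'=z(\mathcal D_\eta)$ lies in $\operatorname{Re}z<y$. Let $\Phi=(2-z)^{1-m}\mathsf D^{m-1}F$. Cauchy's estimates give $|\Phi|\le M_1:=C\eta^{-J}\|F\|_\infty$ on $\operatorname{Re}z\le y$. On $\Omega'$ we have $|\Phi|\le M_0:=\sup_{\Omega'}|\mathsf D^{m-1}F|$.

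By Lemma C.1, $v\ge\omega-C/t$ on $\Gamma$. Subharmonicity of $\log|\Phi|$ and the weighted arithmetic–geometric mean inequality give, on $\Gamma$,
$$|\Phi|\le M_0^vM_1^{1-v}\le e^{t(1-v)}M_0+e^{-tv}M_1\le C\{N^{(1-\omega)/2}M_0+N^{-\omega/2}M_1\}.$$

For every holomorphic $G$ we have $zG(z)=\int_0^z\mathsf DG$ along $\Gamma$, so $\sup_\Gamma|G|\le C\sup_\Gamma|\mathsf DG|$. Applying this $m-1$ times gives
$$|F(Q)|\le CN^{(1-\omega)/2}M_0+b_N\|F\|_\infty .$$
The right side is a weighted sum norm of the pair $((\mathsf D^{m-1}F)\circ z,\,F)$ in $C(\mathcal D_\eta)\oplus H^\infty(\mathbb H)$. Extend the functional $F(Q)$ by the Hahn–Banach theorem, and represent its first component by a measure. ∎

**Proof of the upper bound in Theorem 4.1.** For $|T|=m\ge2$, let $j<l$ be the two largest elements of $T$. For $a$ with support $T$, define
$$k_T(a;s)=a_j\Big(\frac{s_1}{r_1}\Big)^{a_j-1}a_l\Big(\frac{s_2}{r_2}\Big)^{a_l-1}\prod_{i\in T}r_i^{a_i}\prod_{i\in T\setminus\{j,l\}}1\{a_i=1\},$$
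and set $k_T=0$ otherwise. Note that $r_j\le r_1$ and $r_l\le r_2$, and that $Q_S\le Q$ for $S\supset T$. Under Bernoulli sampling, (A.1) gives
$$Ek_T=K^mQ_S^K\{z(s)/Q\}^{K-1},\qquad E|k_T|^2\le CK^{m+2}\varphi(s)^K. \tag{C.1}$$

Define $g_N$ by (2.1), with each $h_T$, $|T|\ge2$, replaced by $\operatorname{Re}\int k_T(\cdot\,;s)\Lambda_{|T|}(ds)$. Let $d$ be the corresponding difference (A.3). By (C.1) and Lemma A.2, under both designs,
$$Ed^2\le CN^{1-\omega}K^C(1-c\eta)^K\le\sigma_N^2:=N^{1-\omega}\eta^{-C}. \tag{C.2}$$

Let $e(K,S)$ be the Bernoulli mean of $d$, with $e(0,S)=0$. By (A.2) and (C.1), it is a sum of at most $2^J$ terms
$$\pm Q(Q_S/Q)^K\operatorname{Re}e_m(K),\qquad e_m(K)=\int K^mz(s)^{K-1}\Lambda_m(ds)-KQ^{K-1}.$$

Let $E_\lambda$ denote expectation for $K\sim\mathrm{Poi}(\lambda)$, and let $F_\lambda(z)=e^{\lambda(z-1)}$. Then $E_\lambda[K^mz^{K-1}]=\lambda\mathsf D^{m-1}F_\lambda(z)$. So Lemma C.2 gives $|E_\lambda e_m(K)|\le\lambda b_N$. Also, $E_\lambda[\theta^Ke_m(K)]=e^{-\lambda(1-\theta)}E_{\theta\lambda}e_m(K)$ for $0\le\theta\le1$. Hence
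$$|E_\lambda e(K,S)|\le C\lambda b_N,\qquad|e(1,S)|\le Cb_N,\qquad|e(K,S)|\le\sigma_N. \tag{C.3}$$
The second bound follows from the first by letting $\lambda\downarrow0$.

Let $|f|\le1$ and $e_x=e(K_x,S(x))$. Lemma A.3 and (C.2) give
$$E\Big\{\sum_xf(x)(d_x-e_x)\Big\}^2\le CN\sigma_N^2 .$$
It remains to bound $\sum_xf(x)e_x$. Non-atoms contribute at most $CNb_N$, and atoms of mass above $1/4$ contribute at most $3\sigma_N$.

Split the other atoms into at most four groups $G$ with $P(G)\le1/2$. On a group, compare the multinomial counts with independent $\mathrm{Poi}(NP\{x\})$ counts. At total count $k$, the likelihood ratio is
$$\Pr\{\mathrm{Poi}(N-NP(G))=N-k\}\big/\Pr\{\mathrm{Poi}(N)=N\}\le C .$$
By (C.3), each group sum has second moment at most $C(N^2b_N^2+N\sigma_N^2)$.

The Hartley measure has risk $O(1/N)$. The total risk is therefore at most $C(N^{-1}+b_N^2+\sigma_N^2/N)\le N^{-\omega}(\log N)^C$. ∎

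## Appendix D. Lower Bounds

### D.1. A Nearly Invisible Perturbation

We use the Ohsawa–Takegoshi theorem [14] in dimension one. If $W$ is continuous and subharmonic on the unit disc, there is a holomorphic $F_0$ with $F_0(0)=1$ and $\int|F_0|^2e^{-W}\le Ce^{-W(0)}$. The integral is with respect to area, and $C$ is absolute.

**Lemma D.1.** *There are a real signed measure $\mu$ on $(0,\infty)$ and a number $\zeta\ge c\eta^{3/2}N^{-\omega/2}$ such that $\int e^{\eta\lambda/2}d|\mu|\le1$, and $M(z)=\int e^{\lambda(z-1)}d\mu(\lambda)$ satisfies*
$$\sup_{z\in\Omega}|M(z)-\zeta/z|\le CN^{-1/2}.$$

*Proof.* Take $v$ from Lemma C.1, with $\Omega'$ the closed $\eta$-neighborhood of $\Omega$ and $y=1+2\eta$. Then $v$ is continuous and superharmonic on $\operatorname{Re}z<y$, and $v(0)\le\omega+C/t$.

The map $\vartheta(z)=z/(2y-z)$ sends this half-plane onto the disc. Apply the theorem with $W=-2t\,v\circ\vartheta^{-1}$, and put $F=e^{-tv(0)}(F_0\circ\vartheta)\vartheta'$. Then
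$$\int_{\operatorname{Re}z<y}|F|^2e^{2tv}\le C,\qquad F(0)\ge cN^{-\omega/2}.$$
By symmetry we may take $F$ real on the real axis. The mean value inequality on discs of radius $\eta$ gives $|F|\le C\eta^{-1}N^{-1/2}$ on $\Omega$, and $|F|\le C/\eta$ on $\operatorname{Re}z\le1+\eta$.

Thus $G(z)=\{F(0)-F(z)\}/z$ is holomorphic, and $|G(z)|\le C\eta^{-1}(1+|z|)^{-1}$ on $\operatorname{Re}z\le1+\eta$. By the Paley–Wiener theorem,
$$G(z)=\int_0^\infty e^{\lambda(z-1-\eta)}k(\lambda)\,d\lambda$$
with $k$ real and $\|k\|_2\le C/\eta$. For a small $c_0$, take $d\mu=c_0\eta^{3/2}e^{-\eta\lambda}k(\lambda)d\lambda$ and $\zeta=c_0\eta^{3/2}F(0)$. The claims follow from the Cauchy–Schwarz inequality and $0\notin\Omega$. ∎

**Lemma D.2.** *For integers $a_1,a_2\ge1$, there are $s\in\mathcal D\cap(0,\infty)^2$ and an integer $K\le C(a_1+a_2)$ such that*
$$s_1^{-2a_1}s_2^{-2a_2}\le CK^2\prod_{j=1}^2\Pr\{\mathrm{Bin}(K,p_j)=a_j\}.$$

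*Proof.* Let $k>\max(a_1,a_2)$ solve $(1-a_1/k)(1-a_2/k)=Q$. Then $k\le(a_1+a_2)/(1-Q)$. Put $K=\lceil k\rceil$ and $s_j^2=r_ja_j/(K-a_j)$, so that
$$\varphi(s)=Q\big/\{(1-a_1/K)(1-a_2/K)\}\le1 .$$
For $x\ge k$, the derivative of $\log(1-a_j/x)$ is at most $1/(Qk)$. Hence $\varphi(s)^K\ge e^{-4/Q}$. Finally,
$$\prod_js_j^{2a_j}\Pr\{\mathrm{Bin}(K,p_j)=a_j\}=\varphi(s)^K\prod_j\Pr\{\mathrm{Bin}(K,a_j/K)=a_j\}\ge\frac{\varphi(s)^K}{(K+1)^2},$$
because $a_j$ is a mode of $\mathrm{Bin}(K,a_j/K)$. ∎

A *type* is a pair $(\lambda,S)$ with $\lambda>0$ and $\emptyset\ne S\subset\{1,2\}$. Let $\Pi_{\lambda,S}$ be the law of $(A_1,A_2)$ under Bernoulli sampling when $K\sim\mathrm{Poi}(\lambda)$. Define a signed measure $\Delta$ on types as follows:

- On $S=\{1,2\}$, it is $\mu(d\lambda)/\lambda$.
- On $S=\{1\}$, it is the image of $-e^{-\lambda p_2}\mu(d\lambda)/\lambda$ under $\lambda\mapsto q_2\lambda$.
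- On $S=\{2\}$, it is the image of $-e^{-\lambda p_1}\mu(d\lambda)/\lambda$ under $\lambda\mapsto q_1\lambda$.

Let $\pi=|\Delta|+\sum_{k\ge1}k^{-4}\delta_{(k,\{1,2\})}$. These measures may have infinite mass near $\lambda=0$, but $\int\lambda\,d\pi\le C$ and $\int\lambda^2d\pi\le C/\eta$. For $a\ne0$, put
$$\alpha(a)=\int\Pi_{\lambda,S}(a)\,d\pi,\qquad\beta(a)=\int\Pi_{\lambda,S}(a)\,d\Delta,\qquad\gamma=\int\lambda\,d\Delta .$$

**Lemma D.3.** *We have $|\gamma|\ge\zeta/2$ and $\sum_{a\ne0}\beta(a)^2/\alpha(a)\le Ct^{54}/N$.*

*Proof.* Since $1,q_1,q_2\in\Omega$,
$$\gamma=M(1)-q_1M(q_1)-q_2M(q_2)=-\zeta+O(N^{-1/2}).$$
This gives the first claim, because $\omega<1$.

We have $\Pi_{\lambda,\{1,2\}}(a_1,0)=e^{-\lambda p_2}\Pi_{q_2\lambda,\{1\}}(a_1,0)$, and likewise with the sources exchanged. So $\beta$ vanishes on both axes.

Let $a_1,a_2\ge1$ and $u_j=q_j+p_js_j$. The generating function of $\Pi_{\lambda,\{1,2\}}$ is $e^{\lambda(u_1u_2-1)}$. Differentiating in $s_1$ shows that $a_1\beta(a)$ is the coefficient of $s_1^{a_1-1}s_2^{a_2}$ in
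$$p_1u_2M(u_1u_2)=p_1\zeta/u_1+O(N^{-1/2}),\qquad s\in\mathcal D .$$
The main term does not depend on $s_2$, so it contributes nothing to this coefficient. Cauchy's estimate on the polydisc with the radii of Lemma D.2 gives
$$\beta(a)^2\le CN^{-1}K^2\prod_j\Pr\{\mathrm{Bin}(K,p_j)=a_j\}\le CN^{-1}K^7\alpha(a).$$
The last step uses the mass $K^{-4}$ of $\pi$ at $(K,\{1,2\})$ and $\Pr\{\mathrm{Poi}(K)=K\}\ge c/K$. Hence the terms with $a_1+a_2\le t^6$ sum to at most $Ct^{54}/N$.

For the other terms use $\beta^2/\alpha\le|\beta|$. Their sum is at most
$$\int\Pr\{\mathrm{Poi}(\lambda)>t^6/2\}\frac{d|\mu|}\lambda\le\int\Pr\{\mathrm{Poi}(\lambda)>t^6/2-1\}\,d|\mu|\le(1+\eta/2)^{1-t^6/2}\le N^{-1}.\qquad∎$$

### D.2. Reduction to Testing

Put $L=\lceil(\log N)^2\rceil$ and $n=N/(\log N)^{55}$. Take disjoint open intervals $I_1\subset B$ and $I_2,\dots,I_L\subset(1/2,1)$. Fix a discrete *background* measure $P'$ of mass at most $1/2$ on $(0,1)\setminus\bigcup_lI_l$, with given memberships.

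We define a prior. Draw independent uniform signs $\sigma_1,\dots,\sigma_L$. Given the signs, draw independently in each $I_l$ a Poisson process of marked points $(x,\lambda,S)$ with intensity $n\,\mathrm{Unif}(I_l)\otimes(\pi+\sigma_l\Delta)$. Let $m_l$ be the sum of its marks $\lambda$.

By Markov's inequality, $\mathcal E=\{\sum_lm_l\le N/\log N\}$ has probability tending to one. On $\mathcal E$, add to $P'$ an atom of mass $\lambda/N$ and membership $S$ at each point. Off $\mathcal E$, discard the points. Put the remaining probability at $x=1$. All points whose membership has not been assigned, including $x=1$, belong to every source.

**Lemma D.4.** *Averaged over this prior, every estimator satisfies*
$$\Pr\{|\hat\theta_N-P(B)|\ge n|\gamma|/(2N)\}\ge1/4-o(1),$$
*uniformly in the intervals and the background.*

*Proof.* Let $Y$ be the files with the records at $x=1$ removed. The rest of the data consists of $N_1,\dots,N_J$ and the counts at $x=1$. It takes at most $(N+1)^{2J}$ values.

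First consider an auxiliary experiment in which no points are discarded, sampling is Bernoulli, and multiplicities are independent Poisson variables. Their means are $\lambda$ at the prior points and $NP'\{x\}$ in the background. The pairs formed by $\sigma_l$ and the records in $I_l$ are then independent of each other and of the background records.

Given $\sigma_l$, the observed pairs $(x,A_x)$ in $I_l$ form a Poisson process with intensity $n\,\mathrm{Unif}(I_l)\otimes(\alpha+\sigma_l\beta)$. By Lemma D.3, the Hellinger affinity of its two laws is
$$\exp\Big\{-\frac n2\sum_{a\neq0}\big(\sqrt{\alpha+\beta}-\sqrt{\alpha-\beta}\big)^2\Big\}\ge\exp\Big\{-n\sum_{a\ne0}\frac{\beta^2}\alpha\Big\}\to1 .$$
So for large $N$, the best guess of one sign succeeds with probability at most $0.6$. The signs are independent given $Y$. Hence, for any rule based on $Y$, the number of correct guesses has moment generating function on $(0,\infty)$ bounded by that of $\mathrm{Bin}(L,0.6)$. It reaches $3L/4$ with probability at most $e^{-cL}$.

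Now return to the actual experiment. Fixing the population size is conditioning on an event of probability at least $cN^{-1/2}$. Fixing the sample sizes costs a further factor of at most $CN^{J/2}$, by Lemma A.2. So on $\mathcal E$, the actual law of $Y$ is at most $N^C$ times its auxiliary law.

Take a union bound over the values of the remaining data. Any rule then gets at least $3L/4$ signs right with probability at most $\Pr(\mathcal E^c)+N^Ce^{-cL}=o(1)$. The intervals are exchangeable under affine relabeling, so a rule for $\sigma_1$ yields an equally good rule for each $\sigma_l$. Therefore no rule guesses $\sigma_1$ with probability above $3/4+o(1)$.

On $\mathcal E$ we have $m_1=N\{P(B)-P'(B)\}$. Given $\sigma_1$, the variable $m_1$ has mean $n\int\lambda\,d\pi+\sigma_1n\gamma$ and variance at most $Cn/\eta$. This variance is $o(n^2\gamma^2)$, because $\omega<1$. So $m_1$ lies within $n|\gamma|/2$ of its mean with probability tending to one. When this happens and $\mathcal E$ holds, thresholding $\hat\theta_N$ recovers $\sigma_1$ whenever $|\hat\theta_N-P(B)|<n|\gamma|/(2N)$. ∎

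**Completion of the proof of Theorem 4.1.** Lemmas D.1 and D.3 give $n|\gamma|/(2N)\ge N^{-\omega/2}(\log N)^{-C}$. Lemma D.4 with $P'=0$ then gives the lower bound for $\kappa>1$.

For $\kappa\le1$, the upper bound follows from Theorem 3.1. The lower bound $c/N$ holds even if all the $X_i$ are observed. ∎

**Proof of Theorem 4.2.** Choose sample sizes $N(k)\uparrow\infty$ with $\sum_k1/\log N(k)\le1/2$. Carry out the construction independently for each $N(k)$, on disjoint families of intervals. Combine all the resulting atoms into one random $P$, with the remaining mass, at least $1/2$, at $x=1$.

Conditionally on the constructions for all indices other than $k$, Lemma D.4 applies at $N(k)$, with those atoms as background. So the prior mean of the error probability at $N(k)$ is at least $1/4-o(1)$. By the reverse Fatou lemma, the prior mean of its upper limit is at least $1/4$. Some realization of the prior therefore has the stated property. ∎

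**Proof of Theorem 4.3.** The unit disc lies in $\mathbb H$ and $\Omega$ contains a disc, so $0<\omega^{\rm fin}\le\omega$. Replace each half-plane $\operatorname{Re}z<y$ by the disc $|z|<y$, and $\omega$ by $\omega^{\rm fin}$. Since $\Omega$ lies in $|z-Q|\le1-Q$, the separation $c\delta^2$ in Lemma C.1 still holds. The construction of $\Gamma$ and the proof of Lemma C.2 are unchanged.

For the upper bound, apply Lemma C.2 to $F(z)=z^{K-1}$. This gives $|e_m(K)|\le Kb_N$, so $\sum_x|e_x|\le CNb_N$ in every population. The variance bound from (C.2) and Lemma A.3 was already conditional on the population.

For the lower bound, the function $G$ in Lemma D.1 is now bounded by $C/\eta$ on $|z|\le1+\eta$. Parseval's identity replaces the Paley–Wiener theorem. It gives a measure $\mu$ on the positive integers with the same bounds, where now $M(z)=\sum_K\mu\{K\}z^{K-1}$.

Let a type $(\lambda,S)$ have exactly $K=\lambda$ units. Let $\Delta$ give masses $\mu\{K\}/K$, $-q_2^K\mu\{K\}/K$ and $-q_1^K\mu\{K\}/K$ to the types with memberships $\{1,2\}$, $\{1\}$ and $\{2\}$. The axes cancel as before. The formulas for $\gamma$ and for $a_1\beta(a)$ are unchanged, and the tail sum is at most $|\mu|\{K>t^6/2\}\le N^{-1}$. So Lemma D.3 holds.

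Finally, form the population from $K$ copies of each prior point, filled up to size $N$ with copies of $x=1$. The proof of Lemma D.4 applies with $\mathbb P_N(B)$ in place of $P(B)$, and without conditioning on the population size. ∎
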